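# Great circle links and open books: a short proof of Walsh's theorem on virtually Haken fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walsh showed that for $0<p/q<1/4$ the dihedral cover of the two-bridge knot $K_{p/q}$ contains a closed incompressible surface, and deduced that infinitely many fillings of the knot are virtually Haken but not Haken. We give an elementary proof. The covering link lies on pages of the open book of $z^{2p}+w^2$, and Walsh's surface is a union of two pages. An outermost-arc argument then proves incompressibility directly in the filled manifold. No hyperbolic geometry and no theorem on the persistence of surfaces under Dehn filling is needed, and the slopes are explicit.

## 1. Introduction

Let $q$ be odd, let $p$ be prime to $q$, and let $K=K_{p/q}$ be the corresponding two-bridge knot. In the unit sphere $S^3\subset\mathbb C^2$ consider the great circles
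$$C(\alpha,\beta)=\{(xe^{i\alpha},ye^{i\beta}) : x,y\in\mathbb R,\ x^2+y^2=1\},$$
which depend only on $\alpha,\beta$ modulo $\pi$. The $q$ disjoint circles
$$C_k=C(\pi k/q,\ \pi pk/q),\qquad k\in\mathbb Z/q,$$
form a link $L$, called $\mathbf D_{p/q}$ in [W]. Its exterior is the $2q$-fold dihedral cover of the exterior of $K$, as we recall in §3.

Slopes on $C_k$ are written in the usual coordinates. On $K$ we follow [W] and use the meridian $\mu$ and the image $\lambda$ of the zero-framed longitudes of the $C_k$.

**Theorem.** *Suppose $0<p/q<1/4$. There is a closed surface $S\subset S^3\setminus L$ of genus $2p-1$ such that the following hold.*

1. *Let $Y$ be obtained by $m_k/l_k$-surgery on each $C_k$, where $|m_k+l_k|\ge2$ for all $k$. Then $Y$ is irreducible and $S$ is incompressible in $Y$. In particular, $S$ is incompressible and not boundary parallel in the exterior of $L$.*
2. *If $l$ is odd, $\gcd(m,l)=1$ and $|m+l|\ge2$, then the filling of $K$ along $2m\mu+l\lambda$ has a Haken cover of degree $2q$. Consequently, infinitely many fillings of $K$ are virtually Haken but not Haken.*

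### Previous results

The main theorem of Walsh's thesis [W, Theorems 3.3 and 3.10] is this statement for a smaller set of slopes. Her slopes must have distance greater than one from both $+1$ and $-1$, and must avoid an unspecified finite set. (The thesis also classifies great circle links with at most five components. That is a separate result, not treated here.)

Her proof builds $S$ from wedges and proves it incompressible in the link exterior by cut and paste. It then applies Wu's theorem on surfaces surviving Dehn filling [Wu, Theorem 5.3], which requires a hyperbolic structure and rests on area estimates for minimal discs. The distance condition comes from a classification of coannular slopes together with [CGLS, Theorem 2.4.3].

The virtually Haken conclusion is now known much more generally.

- Cooper and Long [CL] treated non-fibered atoroidal knot exteriors.
- Masters, Menasco and Zhang [MMZ] gave explicit cyclic covers for certain twist knots, using [CGLS].
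- Cooper and Walsh [CW1, CW2] obtained infinitely many virtually Haken fillings for every nontrivial knot and every one-cusped hyperbolic manifold. Their argument for knots again uses hyperbolization and Wu's theorems.
- Agol [A] proved that every closed hyperbolic 3-manifold is virtually Haken.

These results rest on substantial machinery, and they do not supply Walsh's surface in the dihedral cover. I know of no earlier proof of her full statement other than her own.

### What is new

The new observation is that the components of $L$ lie on $q$ equally spaced pages of an open book, and that the curves on any $p$ consecutive pages together form a spine of the page. The hypothesis $q>4p$ says that there is room for four such blocks. Two blocks on each side make a union of two pages incompressible.

This one argument replaces the incompressibility proof in the link exterior, the classification of coannular slopes, and the appeals to [Wu] and [CGLS]. It also gives irreducibility and removes the unspecified exceptional slopes. Section 4, which is not needed for the Theorem, shows that $S$ is Walsh's surface, that the slope condition is sharp, and that the proof applies to many more two-bridge knots.

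Apart from textbook material, we quote only the theorem of Hatcher and Thurston [HT] that *all but finitely many Dehn fillings of a two-bridge knot are non-Haken*. As in [W], it supplies the words "but not Haken". It plays no part in constructing the Haken covers.

The idea that product discs cannot pass through a long stack of blocks goes back to Freedman–Freedman [FF] and Cooper–Long [CL]. Lemma 2 is an elementary relative of [CGLS, Theorem 2.4.3]. Links made of filling curves on distinct levels appear, for other purposes, in [CRY]. The spine of the page is Pham's join; see [M, §9].

## 2. Surgery on curves in pages

All manifolds are orientable. By the loop theorem, we may use "incompressible" and "$\pi_1$-injective" interchangeably. We also use the following standard consequence of van Kampen's theorem and the innermost circle argument.

> **Gluing.** If 3-manifolds are glued along incompressible surfaces in their boundaries, then each piece is $\pi_1$-injective in the result. If the pieces are irreducible, so is the result.

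Let $P$ be a compact connected surface with nonempty boundary. A *curve* is a homotopically nontrivial simple closed curve in its interior. Arcs are properly embedded, and homotopies of arcs and paths fix endpoints. An arc is *inessential* if it is homotopic into $\partial P$, or equivalently if it cuts off a disc.

A family of curves *fills* $P$ if every arc that can be homotoped off each of the curves, one at a time, is inessential. A graph is a *spine* of $P$ if $P$ is a regular neighbourhood of it.

**Lemma 1.** *Pairwise transverse curves whose union $\Theta$ is a spine of $P$ fill $P$. (Several curves may pass through one point.)*

*Proof.* In the universal cover of $P$, the preimage of $\Theta$ is a tree. The curves lift to separating lines in this tree, so any two of these lines meet at most once.

Suppose an arc can be homotoped off each curve. Then no line separates the endpoints of a lift of the arc. Join these endpoints by a path in general position with the fewest crossings with the lines.

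If the path crosses a line $\ell$, it crosses it at least twice. Remove two successive crossings with $\ell$ by replacing that part of the path with one running alongside $\ell$. The new part crosses every other line at most once. Any line it crosses therefore separates its ends, and so was crossed by the old part. The number of crossings has dropped, a contradiction.

Hence the path projects into the collar $P\setminus\Theta$, and the arc is inessential. ∎

The *slab* over $P$ is $P\times I$ with each interval $\{x\}\times I$, $x\in\partial P$, collapsed to a point. It is a handlebody. Its *pages* $P\times\{t\}$ are copies of $P$ with a common boundary, the *binding*. A curve in a page has a *page slope*, given by a parallel curve in that page.

To form a *stack* on curves $c_1,\dots,c_n$, place them on successive interior pages of the slab. Then perform Dehn surgery on each, along a slope at distance at least $2$ from its page slope. The boundary of a stack consists of its bottom page $P_-$ and its top page $P_+$.

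**Lemma 2.** *Let $E$ be a stack on a single curve $c$.*

(a) *$E$ is irreducible, and $P_-$ and $P_+$ are incompressible.*

(b) *If arcs $a_\pm\subset P_\pm$ are homotopic in $E$, then, viewed in $P$, they are homotopic to a common path missing $c$.*

*Proof.* Let $d\ge2$ be the distance between the surgery slope and the page slope.

(a) Push $c$ close to the top before doing the surgery. This exhibits $E$ as a slab with bottom $P_-$, with a solid torus attached along an annular neighbourhood of $c$ in its top. The annulus winds $d$ times around the solid torus, so it is incompressible on both sides. By Gluing, $E$ is irreducible and $P_-$ is incompressible. By symmetry, so is $P_+$.

(b) Let $A$ be an annular neighbourhood of $c$ in $P$, and let $Q$ be the closure of its complement. The two annuli $\partial A\times I$ cut $E$ into the part $E_Q$ of the slab over $Q$ and a solid torus $V$. The torus $\partial V$ consists of these two annuli and the copies $A_\pm\subset P_\pm$ of $A$. Each of the four winds $d$ times around $V$.

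Pass to the universal cover of $E$, and call the lifts of the annuli $\partial A\times I$ *walls*. The graph dual to the walls is a tree, and by Gluing the pieces between the walls are simply connected. The boundary of a lift $\tilde V$ of $V$ is a cycle of $4d$ strips. Since $4d>4$, we have:

$(*)$ *Two walls of $\tilde V$ cannot be joined both by a lift of $A_+$ and by a lift of $A_-$.*

Lift $a_\pm$ to paths with common endpoints $x,y$. They lie in lifts $\tilde P_\pm$ of $P_\pm$, which are simply connected by (a). A wall meets $\tilde P_\pm$ in at most one line, namely its upper or lower edge. So we can homotope each path within $\tilde P_\pm$ until it crosses each wall at most once.

Both paths now follow the same geodesic in the dual tree. If they crossed any wall, they would enter and leave some $\tilde V$ through the same two walls, contradicting $(*)$. So both lie in one simply connected piece over $E_Q$, and are homotopic there. Project this homotopy to $Q$. ∎

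**Lemma 3.** *Let $N$ be a stack on $c_1,\dots,c_n$.*

(a) *$N$ is irreducible, and its top and bottom are incompressible.*

(b) *Suppose the $c_i$ fill $P$. If a properly embedded disc $D\subset N$ is bounded by one arc in the bottom and one arc in the top, then both arcs are inessential.*

*Proof.* Choose pages $P_-=P_0,P_1,\dots,P_n=P_+$ dividing $N$ into one-curve stacks $E_1,\dots,E_n$. Lemma 2(a) and Gluing give (a), and show that each $E_i$ is $\pi_1$-injective in $N$.

For (b), put $D$ in general position. It meets the binding in just two points, so $D\cap P_i$ consists of circles and a single arc $a_i$ joining these points. The arcs $a_{i-1}$ and $a_i$ are homotopic in $D$, hence in $N$, hence in $E_i$. By Lemma 2(b), all the $a_i$ are homotopic in $P$, and they can be homotoped off each of the curves. Since the curves fill, the arcs are inessential. ∎

**Proposition 4.** *Let $N_-$ and $N_+$ be stacks on filling families, and form $N$ by gluing the top of $N_-$ to the bottom of $N_+$. Then $N$ is irreducible and $\partial N$ is incompressible.*

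*Proof.* By Lemma 3(a) and Gluing, $N$ is irreducible, and its top, its bottom and the middle page $P=N_-\cap N_+$ are incompressible.

Suppose $\partial N$ has a compressing disc $D$. Choose $D$ transverse to $P$, with as few components of $D\cap P$ as possible. There are no circles of intersection, because $P$ is incompressible. There is at least one arc, because otherwise $D$ would compress the top or the bottom.

An arc outermost in $D$ cuts off a disc in $N_-$ or $N_+$ of the kind in Lemma 3(b). This arc therefore cuts off a disc from $P$. Inside that disc, take a subdisc cut off by an arc of $D\cap P$ outermost in $P$, and boundary-compress $D$ along it. We obtain two discs, each meeting $P$ in fewer components. Since $\partial D$ is a band sum of their boundaries, one of them is a compressing disc. This contradicts the choice of $D$. ∎

## 3. Proof of the Theorem

**The open book.** Put
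$$f(z,w)=z^{2p}+w^2,\qquad \psi_t(z,w)=(e^{it/(2p)}z,\ e^{it/2}w),$$
so that $f\circ\psi_t=e^{it}f$. The Milnor open book of $f$ on $S^3$ has binding $\{f=0\}$, and its pages $P_t$ are the closures of the sets $\{\arg f=t\}$. The flow $\psi_t$ carries $P=P_0$ to $P_t$. Adjusted near the binding so as to fix it pointwise, the flow identifies the sector between any two pages with the slab over $P$.

Rescaling by $(z,w)\mapsto(\rho z,\rho^pw)$, $\rho>0$, identifies the interior of $P$ with the affine curve $z^{2p}+w^2=1$. Hence
$$u=z^{2p}/f:\ \operatorname{int}P\to\mathbb C$$
is a finite branched covering, branched only over $0$ and $1$. Let
$$\Theta=u^{-1}[0,1]=\{(z,w)\in S^3: z^{2p}\ge0,\ w^2\ge0\}.$$
Its complement in $\operatorname{int}P$ finitely covers $\mathbb C\setminus[0,1]$, so it consists of open annuli running from $\Theta$ to $\partial P$. Thus $\Theta$ is a spine of $P$.

As a graph, $\Theta$ is the join of $2p$ points on the circle $w=0$ with $2$ points on the circle $z=0$. So $P$ is connected and $\chi(P)=2-2p$. Also, $\Theta$ is the union of the $p$ great circles
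$$c_j=C(\pi j/p,\ 0),\qquad j\in\mathbb Z/p.$$
These are nontrivial in $P$ because they are cycles in a spine. They are pairwise transverse because distinct great circles are never tangent. By Lemma 1, they fill $P$.

**The link lies on pages.** Write any integer $n$ as $n=pk-qj$. Then
$$\psi_{2\pi n/q}(c_j)=C\Big(\frac{\pi j}{p}+\frac{\pi n}{pq},\ \frac{\pi n}{q}\Big)=C\Big(\frac{\pi k}{q},\ \frac{\pi pk}{q}\Big)=C_k .$$
As $n$ runs through $0,\dots,q-1$, the index $k$ runs through $\mathbb Z/q$. So $L$ has exactly one component on each page $P_{2\pi n/q}$. As $n$ runs through any $p$ consecutive integers, $j$ runs through $\mathbb Z/p$. So *any $p$ consecutive pages $P_{2\pi n/q}$ carry a filling family.*

**The page slope is $-1$.** Orient $C(\alpha,\beta)$ by the basis $(e^{i\alpha},0),(0,e^{i\beta})$ of its plane. The linking number of two disjoint great circles is the sign of the determinant formed by their bases. Hence
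$$\operatorname{lk}\big(C(\alpha,\beta),C(\alpha',\beta')\big)=-\operatorname{sgn}\big(\sin(\alpha'-\alpha)\sin(\beta'-\beta)\big).$$
The flow is transverse to the pages, so the page slope of $C_k$ is $\operatorname{lk}(C_k,\psi_\varepsilon C_k)=-1$ for small $\varepsilon>0$. The distance of $m/l$ from this slope is $|m+l|$.

**Proof of (1).** Let $F_0,F_1,F_2,F_3$ be the pages at angles $2\pi(\nu p-\frac12)/q$, $\nu=0,1,2,3$. They cut $S^3$ into four sectors, containing $p$, $p$, $p$ and $q-3p$ consecutive components of $L$. Since $q-3p\ge p$, the surgery turns each sector into a stack on a filling family. Put
$$S=F_0\cup F_2 .$$
This closed surface has Euler characteristic $4-4p$, so its genus is $2p-1$.

Each side of $S$ in $Y$ consists of two of the stacks. By Proposition 4, each side is irreducible and has incompressible boundary. By Gluing, $Y$ is irreducible and $S$ is incompressible in $Y$. If $S$ were compressible or boundary parallel in the exterior of $L$, it would compress in $Y$. ∎

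**Proof of (2).** We first recall the covering. The isometries
$$\phi(z,w)=(e^{2\pi i/q}z,\ e^{2\pi ip/q}w),\qquad \tau(z,w)=(\bar z,\bar w)$$
generate an orientation-preserving dihedral group $G$ of order $2q$. The nontrivial powers of $\phi$ act freely, and $\phi^k\tau$ is the half-turn about $C_k$. So $G$ acts freely off $L$.

The torus $|z|=|w|$ descends to the genus one splitting of the lens space $S^3/\langle\phi\rangle=L(q,p)$. On each of its two solid tori, $\tau$ acts as the standard half-turn, with quotient a ball containing two trivial arcs. This is the classical description of $L(q,p)$ as the double branched cover of $K_{p/q}$ ([S]; [BZ, Chapter 12]). Thus $(S^3,L)/G=(S^3,K)$, up to an immaterial mirror image.

Since $\phi(C_k)=C_{k+2}$ and $q$ is odd, $G$ permutes the components of $L$ transitively. The stabilizer of $C_k$ is therefore generated by the half-turn about it. So the meridian and longitude of each $C_k$ map to $2\mu$ and $\lambda$, where $\mu,\lambda$ is a basis for the first homology of the boundary torus of $K$.

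If $l$ is odd and prime to $m$, the class $2m\mu+l\lambda$ is primitive. A curve in this class lifts to curves of slope $m/l$ on every component, so the covering extends over the filling solid tori. The filling of $K$ is thus $2q$-fold covered by $m/l$-surgery on all of $L$, which is Haken by (1) when $|m+l|\ge2$.

There are infinitely many such slopes. By [HT], all but finitely many of them give non-Haken fillings of $K$. ∎

## 4. Complements

### 4.1 The surface $S$ is Walsh's surface

Let $J=[-\pi/q,(4p-1)\pi/q]$. Our surface bounds $H=\bigcup_{t\in J}P_t$. The surface $S_{0,\dots,2p-1}$ of [W, §3.2] bounds
$$H'=\{|z|\ge|w|,\ \arg z^{2p}\in J\}\ \cup\ \{|w|\ge|z|,\ \arg w^2\in J\}.$$
This is a union of $2p+2$ balls, her "wedges", which meet along $4p$ rectangles in the torus $|z|=|w|$.

Put $Z=\bigcup_{t\in J}\psi_t(\Theta)\cong\Theta\times J$. Since $\Theta$ is a spine, $H$ collapses to $Z$. Each wedge of $H'$ is swept out under the flow by a disc that meets $\Theta$ in a union of radii. So the wedge collapses to the union of its rectangles and its part of $Z$. Each rectangle then collapses to its diagonal, which is its part of $Z$. Thus $H'$ also collapses to $Z$.

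Shrinking $J$ slightly collapses $Z$ to a complex $Z'$ in the interior of both $H$ and $H'$, so both are regular neighbourhoods of $Z'$. The complex $Z'$ contains $2p$ components of $L$, and $H$ and $H'$ miss the others. By uniqueness of regular neighbourhoods [RS, Chapter 3], $\partial H$ and $\partial H'$ are isotopic in $S^3\setminus L$.

### 4.2 The slope condition is sharp

Suppose all the surgery slopes equal $m/l$.

- If $m+l=0$, the surgery slope is the page slope. The copy in $F_0$ of the first surgery curve then bounds a compressing disc for $S$.
- If $|m+l|=1$, each solid torus in the proof of Lemma 2(a) is attached along a longitudinal annulus. Both sides of $S$ then remain handlebodies.

So $S$ is incompressible after this surgery if and only if $|m+l|\ge2$.

### 4.3 More knots

The hypothesis $p/q<1/4$ says that $p/q$ is close to $0/1$. Any other fraction serves equally well.

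**Proposition 5.** *Suppose $0<p/q-r/s<1/(4s^2)$ for some fraction $r/s$ in lowest terms with $s\ge1$, and put $a=sp-rq$. Then conclusions (1) and (2) of the Theorem hold, with a surface of genus $(2a-1)(2s-1)$.*

*Proof.* The hypothesis says that $0<4as<q$. Repeat §3 with
$$f=z^{2a}+w^{2s},\qquad \psi_t(z,w)=(e^{it/(2a)}z,\ e^{it/(2s)}w),\qquad u=z^{2a}/f .$$
The spine $u^{-1}[0,1]$ is the join of $2a$ points with $2s$ points, so $\chi(P)=2a+2s-4as$. It is the union of the $as$ great circles
$$c_{g,h}=C(\pi g/a,\ \pi h/s),\qquad g\in\mathbb Z/a,\quad h\in\mathbb Z/s,$$
and these fill $P$ by Lemma 1. For all integers $g$ and $k$, substitution gives
$$\psi_{2\pi n/q}(c_{g,\,g+rk})=C_k,\qquad\text{where } n=ak-qg .$$
So every component of $L$ lies on a page $P_{2\pi n/q}$, again with page slope $-1$.

Fix $g$ and $h$. The solutions $k$ of $g+rk\equiv h \pmod s$ form a residue class modulo $s$, so the corresponding values of $n$ form a residue class modulo $as$. Hence any $as$ consecutive pages $P_{2\pi n/q}$ carry all the $c_{g,h}$.

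Components that share a page are disjoint, so the flow can push them onto distinct nearby pages. Since $4as<q$, there are again four sectors, each carrying a filling family. The rest of the proof is unchanged. ∎

Taking mirror images handles the case $0<r/s-p/q<1/(4s^2)$, with $|m-l|$ in place of $|m+l|$. One of these two cases applies whenever the continued fraction $p/q=[0;a_1,\dots,a_n]$ has some $a_i\ge4$: take $r/s$ to be the preceding convergent.

For example, $K_{16/29}$ is covered with $r/s=1/2$. The fractions in $(0,1)$ representing this knot or its mirror image are $9/29$, $13/29$, $16/29$ and $20/29$, so it lies outside Walsh's family.

## References

[A] I. Agol, *The virtual Haken conjecture*, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045–1087.

[BZ] G. Burde and H. Zieschang, *Knots*, de Gruyter, 1985.

[CGLS] M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, *Dehn surgery on knots*, Ann. of Math. 125 (1987), 237–300.

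[CL] D. Cooper and D. D. Long, *Virtually Haken Dehn-filling*, J. Differential Geom. 52 (1999), 173–187.

[CRY] T. Cremaschi, J. A. Rodríguez-Migueles and A. Yarmola, *On volumes and filling collections of multicurves*, arXiv:1911.02732.

[CW1] D. Cooper and G. S. Walsh, *Virtually Haken fillings and semi-bundles*, Geom. Topol. 10 (2006), 2237–2245.

[CW2] D. Cooper and G. S. Walsh, *Three-manifolds, virtual homology, and group determinants*, Geom. Topol. 10 (2006), 2247–2269.

[FF] B. Freedman and M. H. Freedman, *Kneser–Haken finiteness for bounded 3-manifolds, locally free groups, and cyclic covers*, Topology 37 (1998), 133–147.

[HT] A. Hatcher and W. Thurston, *Incompressible surfaces in 2-bridge knot complements*, Invent. Math. 79 (1985), 225–246.

[M] J. Milnor, *Singular Points of Complex Hypersurfaces*, Ann. of Math. Studies 61, Princeton University Press, 1968.

[MMZ] J. Masters, W. Menasco and X. Zhang, *Heegaard splittings and virtually Haken Dehn filling*, New York J. Math. 10 (2004), 133–150.

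[RS] C. P. Rourke and B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.

[S] H. Schubert, *Knoten mit zwei Brücken*, Math. Z. 65 (1956), 133–170.

[W] G. S. Walsh, *Great circle links in the three-sphere*, Ph.D. thesis, University of California, Davis, 2003, arXiv:math/0308048.

[Wu] Y.-Q. Wu, *Immersed essential surfaces and Dehn surgery*, Topology 43 (2004), 319–342.
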